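\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.25in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\qtq}[1]{\qquad\text{#1}\qquad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A short proof of scattering for the exponential NLS]{A short proof of scattering for the two dimensional NLS with exponential nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Azzam's theorem on the equation
\[iu_t+\Delta u=u(e^{4\pi|u|^2}-1)\]
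in the plane: $H^1$ solutions of energy at most one are global, and those of energy less than one obey global $L^4_tH^{1,4}_x$ bounds and scatter. By Moser's inequality, the terms of degree five and higher are bounded in a dual Strichartz space by the Morawetz norm and the conserved quantities alone. The solution thus solves the cubic NLS with a forcing term of known size, and Dodson's theorem bounds its $L^4_{t,x}$ norm by a counting argument. No logarithmic Sobolev inequality, bootstrap, or profile decomposition is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the defocusing nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{PDE}
\left\{\begin{array}{l}iu_t+\Delta u=F(u):=u(e^{4\pi|u|^2}-1),\\ u(0)=u_0\in H^1_x(\R^2).\end{array}\right.
\end{equation}

\begin{definition}
A \emph{(strong) solution} of \eqref{PDE} on an interval $I\ni0$ is a function $u\in C(I;H^1_x)$ such that
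\[u(t)=e^{it\Delta}u_0-i\int_0^te^{i(t-s)\Delta}F(u(s))\,ds\qquad(t\in I).\]
It is \emph{global} if $I=\R$. A global solution \emph{scatters} if $e^{-it\Delta}u(t)$ has limits in $H^1_x$ as $t\to+\infty$ and as $t\to-\infty$.
\end{definition}

The mass and energy associated with \eqref{PDE} are
\[M(u)=\int_{\R^2}|u|^2\,dx,\qquad H(u)=\int_{\R^2}|\nabla u|^2+\tfrac1{4\pi}\bigl(e^{4\pi|u|^2}-1-4\pi|u|^2\bigr)\,dx.\]
Following \cite{CIMM}, the problem is called \emph{energy-subcritical} when $H(u_0)<1$ and \emph{energy-critical} when $H(u_0)=1$.

\subsection{Exponential NLS in $\R^2$}
The threshold comes from Moser's inequality \cite{Moser}, which controls $e^{4\pi|f|^2}$ when $\|\nabla f\|_{2}\le1$. Colliander, Ibrahim, Majdoub and Masmoudi \cite{CIMM} proved global well-posedness for $H(u_0)\le1$. To describe the work on scattering, split off the cubic term:
\begin{equation}\label{split}
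F(z)=4\pi|z|^2z+R(z),\qquad R(z):=z\bigl(e^{4\pi|z|^2}-1-4\pi|z|^2\bigr).
\end{equation}
For the equation with nonlinearity $R$ alone, Ibrahim, Majdoub, Masmoudi and Nakanishi \cite{IMMN} deduced subcritical scattering from the interaction Morawetz estimate of \cite{CGT,PV}. Bahouri, Ibrahim and Perelman \cite{BIP} reached the critical energy for radial data.

\subsection{Mass-Critical NLS in $\R^2$}
The Morawetz estimate is too weak to control the cubic term. That term leads to the mass-critical equation
\begin{equation}\label{cubic}
iv_t+\Delta v=4\pi|v|^2v,
\end{equation}
which was solved by Killip, Tao and Visan \cite{KTV} for radial data and by Dodson in general. (A different approach appears in the recent preprint \cite{JWang}.) The factor $4\pi$ can be removed by multiplying $v$ by a constant.

\begin{theorem}[Dodson \cite{Dodson}]\label{dodson}
For each $m>0$ there is $D(m)<\infty$ with the following property. If $\|v_0\|_2^2\le m$, then \eqref{cubic} has a mass-conserving solution $v\in C(\R;L^2_x)$ with $v(0)=v_0$ and $\|v\|_{L^4_{t,x}(\R\times\R^2)}\le D(m)$.
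\end{theorem}

\subsection{Main Result}
We give a new proof of the main theorem of Azzam \cite[Theorem 1.3]{Azzam}.

\begin{theorem}\label{main}
If $u_0\in H^1_x$ and $H(u_0)\le1$, then \eqref{PDE} has a unique global strong solution $u$. If $H(u_0)\le A<1$ and $M(u_0)\le m$, then
\begin{equation}\label{bound}
\int_\R\int_{\R^2}|u|^4+|\nabla u|^4\,dx\,dt\le C(A,m),
\end{equation}
and $u$ scatters.
\end{theorem}

\begin{remark}
The constant is printed as $C(\|u_0\|_{H^1_x})$ in the statement in \cite{Azzam}. The bound proved and used there (Sections 6.2 and 6.3) is $C(H,M)$, as in \eqref{bound}. Neither that proof nor ours is uniform as $H\uparrow1$. A uniform bound would pass to the case $H=1$, which \cite{Azzam} leaves open.
\end{remark}

We know of two earlier proofs of scattering, and both use Theorem \ref{dodson}. Azzam follows Tao, Visan and Zhang \cite{TVZ} in treating $R(u)$ as an error in \eqref{cubic}. He estimates $R(u)$ and its gradient through the sharp logarithmic Sobolev inequality and a family of Moser--Trudinger--Strichartz inequalities. The resulting bound contains the unknown norm $\|u\|_{L^4_tH^{1,4}_x}$. Closing the argument then takes an $H^1_x$ stability theory, two nested subdivisions of time, and an induction with a bootstrap at each step. Earlier, S.~Wang \cite{SWang} treated the nonlinearity $u(e^{\lambda|u|^2}-1)$ with $\lambda<4\pi$ and energy at most one. Multiplying $u$ by $\sqrt{\lambda/4\pi}$ turns this into the subcritical case of \eqref{PDE}. There the $L^4_{t,x}$ bound comes from concentration compactness, with a profile decomposition developed for the purpose.

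We keep the viewpoint of \cite{TVZ,Azzam}. The simplification is that the error, if it is not differentiated, is bounded \emph{a priori}. For $r$ slightly larger than $1$ we have, at each time,
\[\|R(u(t))\|_{L^r_x}\le C(A,m)\,\|u(t)\|_{L^8_x}^4,\]
and the right side is exactly what the Morawetz estimate integrates. By Theorem \ref{dodson}, every time interval on which $u$ has $L^4_{t,x}$ norm $D(m)+1$ must use up a fixed amount of this error. So there are boundedly many such intervals. Once $u$ is bounded in $L^4_{t,x}$, the estimate for $\nabla u$ is linear. This last step, which pairs the Moser--Trudinger inequality with Strichartz exponents near $(2,\infty)$, is due to S.~Wang \cite[Lemma 2.4]{SWang}. The same exponents give short proofs of existence and uniqueness.

Apart from the Sobolev and Hardy--Littlewood--Sobolev inequalities, we quote three results: the Strichartz estimates, Moser's inequality, and Theorem \ref{dodson}. Azzam relies on these too. The last cannot be avoided, because \eqref{bound} implies its spacetime bound (Remark \ref{necessary}).

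\section{Preliminaries}
We write $X\lesssim Y$ for $X\le CY$, with subscripts for the parameters on which $C$ depends, and $\|f\|_s$ for the norm of $L^s(\R^2)$. Equations are understood in Duhamel form.

Let $1<q<2$, with conjugate exponent $q'$. The pair $(2q,2q')$ is Schr\"odinger-admissible. Its dual pair is
\[p=\tfrac{2q}{2q-1}\in(1,2),\qquad r=\tfrac{2q}{q+1}\in(1,q).\]
On a slab $I\times\R^2$ we measure solutions, forcing terms, and potentials in the spaces
\[S(I)=L^\infty_tL^2_x\cap L^{2q}_tL^{2q'}_x,\qquad N(I)=L^p_tL^r_x,\qquad Y(I)=L^{q'}_tL^q_x,\]
respectively. The norm of $S$ is the larger of the two norms. H\"older's inequality gives
\begin{gather}
\|Ww\|_{N}\le\|W\|_{Y}\|w\|_{S},\qquad \|w\|_{L^4_{t,x}}\le\|w\|_S,\label{holder}\\
\bigl\||w|^2\bigr\|_Y^{q'}=\int_I\|w(t)\|_{2q}^{2q'}\,dt\le\|w\|_{L^\infty_tL^2_x}^{2q'-4}\|w\|_{L^4_{t,x}}^4.\label{Y}
\end{gather}

\begin{lemma}[Strichartz estimates; see \cite{KT}]\label{strichartz}
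Suppose that $iw_t+\Delta w=G\in N(I)$ and that $w(t_0)\in L^2_x$ for some $t_0\in I$. Then $w\in C(I;L^2_x)$ and
\[\|w\|_{S(I)}\le C_q\bigl(\|w(t_0)\|_2+\|G\|_{N(I)}\bigr).\]
The same holds with $L^{4/3}_{t,x}$ in place of $N$.
\end{lemma}

We record a standard consequence.

\begin{lemma}[Strichartz estimates with a potential]\label{linear}
Let $I=[a,b]$, and let $w\in S(I)$ solve $iw_t+\Delta w=G+e$, where $e\in N(I)$, $|G|\le W|w|$, and $\|W\|_{Y(I)}\le B$. Then
\[\|w\|_{S(I)}\lesssim_{q,B}\|w(a)\|_2+\|e\|_{N(I)}.\]
\end{lemma}
\begin{proof}
Cut $I$ into at most $1+(2C_qB)^{q'}$ intervals $I_k=[t_k,t_{k+1}]$ with $\|W\|_{Y(I_k)}\le1/(2C_q)$. By Lemma \ref{strichartz} and \eqref{holder},
\[\|w\|_{S(I_k)}\le C_q\bigl(\|w(t_k)\|_2+\|e\|_{N(I)}\bigr)+\tfrac12\|w\|_{S(I_k)}.\]
Absorb the last term and iterate, using $\|w(t_{k+1})\|_2\le\|w\|_{S(I_k)}$.
\end{proof}

\subsection{Pointwise Estimates}
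Put $V(z)=|z|^2e^{4\pi|z|^2}$, and let $F'$ denote the real differential of $F:\C\to\C$. The power series of the exponential shows that
\begin{equation}\label{ptw}
|F(z)|\lesssim V(z)|z|,\qquad|F'(z)|\lesssim V(z),\qquad|R(z)|\lesssim|z|^5e^{4\pi|z|^2}.
\end{equation}
Since $V$ increases with $|z|$, the mean value theorem and the chain rule give
\begin{equation}\label{diff}
|F(z_1)-F(z_2)|\lesssim\bigl(V(z_1)+V(z_2)\bigr)|z_1-z_2|,\qquad|\partial_kF(u)|\lesssim V(u)|\partial_ku|.
\end{equation}

\subsection{Moser's Inequality}
\begin{proposition}[\cite{Moser}]\label{moser}
There is an absolute constant $C$ such that every nonnegative $g\in H^1(\R^2)$ with $\|\nabla g\|_2\le1$ satisfies
\[\int_{\{g>0\}}e^{4\pi g^2}\,dx\le C\,|\{g>0\}|.\]
\end{proposition}
This is the usual inequality for $H^1_0$ of a disc, applied to the symmetric decreasing rearrangement of $g$.

\subsection{Conservation Laws and the Morawetz Estimate}
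\begin{lemma}\label{apriori}
Let $u$ be a strong solution on a compact interval $I$, with $\nabla u\in L^4_{t,x}(I\times\R^2)$. Then $M(u(t))$ and $H(u(t))$ are constant, and
\begin{equation}\label{localmass}
\frac d{dt}\int\chi|u|^2\,dx=2\int\nabla\chi\cdot\im(\bar u\nabla u)\,dx
\end{equation}
for every bounded Lipschitz function $\chi:\R^2\to\R$. Moreover \textup{(\cite{CGT,PV})},
\begin{equation}\label{morawetz}
\int_I\|u(t)\|_8^4\,dt\lesssim\|u\|_{L^\infty_tL^2_x}^3\|\nabla u\|_{L^\infty_tL^2_x}.
\end{equation}
\end{lemma}
These facts are standard, and \cite{Azzam} uses them without proof. Because they are usually stated for power nonlinearities, we check them for \eqref{PDE} in Appendix \ref{app}.

\section{Moser--Trudinger Estimates at a Fixed Time}
Below Moser's threshold, the exponential factor can be deleted from an integral. With a hypothesis on all of $\|\nabla f\|_2$, this is known \cite{BIP}. The following form also yields uniqueness.

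\begin{lemma}\label{delete}
Let $s,\beta,K,A>0$ with $\beta A<4\pi$. If $f\in H^1_x$ and $\int_{\{|f|>K\}}|\nabla f|^2\,dx\le A$, then
\[\int|f|^se^{\beta|f|^2}\,dx\lesssim_{s,\beta,K,A}\int|f|^s\,dx.\]
\end{lemma}
\begin{proof}
Where $|f|\le K$, the exponential is bounded. The function $g=A^{-1/2}(|f|-K)_+$ has $\|\nabla g\|_2\le1$. Where $|f|>K$, we have $|f|=K+\sqrt A\,g$, and so $|f|^se^{\beta|f|^2}\lesssim e^{4\pi g^2}$ because $\beta A<4\pi$. By Proposition \ref{moser}, this region contributes at most a constant times $|\{|f|>K\}|\le K^{-s}\int|f|^s\,dx$.
\end{proof}

\begin{corollary}\label{key}
If $\|\nabla f\|_2^2\le A$ and $qA<1$, then
\begin{align}
\|V(f)\|_q&\lesssim_{q,A}\|f\|_{2q}^2,\label{Vest}\\
\|R(f)\|_r&\lesssim_{q,A}\|f\|_8^4\,\|f\|_{2q}.\label{Rest}
\end{align}
\end{corollary}
\begin{proof}
Lemma \ref{delete} with $K=1$ and $(s,\beta)=(2q,4\pi q)$ is \eqref{Vest}. Since $r<q$, we may also take $(s,\beta)=(5r,4\pi r)$. With \eqref{ptw}, this gives $\|R(f)\|_r\lesssim\||f|^5\|_r$. Now use H\"older's inequality with $\frac1r=\frac48+\frac1{2q}$.
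\end{proof}

\begin{corollary}\label{compact}
For all $s\ge2$ and $\beta>0$, the integral $\int|f|^se^{\beta|f|^2}dx$ is bounded on compact subsets of $H^1_x$. The maps $f\mapsto F(f)$ and $f\mapsto F'(f)$ are continuous from $H^1_x$ to $L^2_x$.
\end{corollary}
\begin{proof}
As $f$ ranges over a compact set, the functions $|\nabla f|^2$ are uniformly integrable, and $|\{|f|>K\}|\lesssim K^{-2}$. So Lemma \ref{delete} applies with $A=1/\beta$ and one large $K$, and Sobolev embedding proves the first claim. For $\Psi=F$ or $F'$ we have
\[|\Psi(z_1)-\Psi(z_2)|\lesssim\bigl(|z_1|e^{5\pi|z_1|^2}+|z_2|e^{5\pi|z_2|^2}\bigr)|z_1-z_2|.\]
A convergent sequence together with its limit is compact. Hence, if $f_n\to f$ in $H^1_x$, then $\|\Psi(f_n)-\Psi(f)\|_2\lesssim\|f_n-f\|_4\to0$.
\end{proof}

In particular, $F(u)\in C(I;L^2_x)$ whenever $u\in C(I;H^1_x)$, so the Duhamel integral is well defined.

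\section{Well-Posedness}
Here we prove the first assertion of Theorem \ref{main}, which is due to \cite{CIMM}. For local existence we use Kato's device \cite{Kato} of contracting in a norm without derivatives.

\begin{lemma}\label{local}
Let $qA<1$, $\|\nabla u_0\|_2^2\le A$, and $\|u_0\|_2^2\le m$. Then, for some $T=T(q,A,m)>0$, there is a strong solution on $I=[-T,T]$ with $u,\nabla u\in S(I)$.
\end{lemma}
\begin{proof}
Choose $\delta>0$ with $q(\sqrt A+\delta)^2<1$, and put $\|u\|_X=\|u\|_{S(I)}+\|\nabla u\|_{S(I)}$. By weak lower semicontinuity of norms, the set
\[\mathcal B=\{u:\|u-e^{it\Delta}u_0\|_X\le\delta\}\]
is complete in the metric of $S(I)$. In this proof, constants depend on $q,A,m$. If $u\in\mathcal B$, then $\|u\|_X\lesssim1$ and $\|\nabla u\|_{L^\infty_tL^2_x}\le\sqrt A+\delta$. So \eqref{Vest} and Sobolev embedding give $\|V(u)\|_{Y(I)}\lesssim T^{1/q'}$.

Let $\Phi(u)$ be the right side of the Duhamel formula. By Lemma \ref{strichartz}, \eqref{holder}, \eqref{ptw} and \eqref{diff},
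\[\|\Phi(u)-e^{it\Delta}u_0\|_X\lesssim T^{1/q'},\qquad\|\Phi(u)-\Phi(\tilde u)\|_{S}\lesssim T^{1/q'}\|u-\tilde u\|_{S}\]
for $u,\tilde u\in\mathcal B$. Thus $\Phi$ is a contraction of $\mathcal B$ when $T$ is small. Its fixed point lies in $C(I;H^1_x)$ by Lemma \ref{strichartz}.
\end{proof}

To continue the solution when $H(u_0)=1$, we localize the mass as in \cite{CIMM,Azzam}. The idea goes back to Bourgain \cite{Bourgain}.

\begin{theorem}[\cite{CIMM}]\label{GWP}
If $H(u_0)\le1$, then \eqref{PDE} has a unique global strong solution.
\end{theorem}
\begin{proof}
By time reversal it suffices to consider $t\ge0$.

\emph{Uniqueness.} Let $u,\tilde u$ be strong solutions on $I=[0,T]$ with the same data, and take any $q\in(1,2)$. Their ranges are compact in $H^1_x$. So $u-\tilde u\in S(I)$ by Sobolev embedding, and $V(u)+V(\tilde u)\in Y(I)$ by Corollary \ref{compact}. Now \eqref{diff} and Lemma \ref{linear} give $u=\tilde u$.

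\emph{Existence.} We may assume $M:=M(u_0)>0$. Note that
\begin{equation}\label{gap}
\|\nabla f\|_2^2\le H(f)-2\pi\|f\|_4^4.
\end{equation}
Hence $\|\nabla u_0\|_2<1$, and Lemma \ref{local} applies with $q$ close to $1$. Let $[0,T^*)$ be the maximal interval carrying a solution with $\nabla u\in L^4_{t,\mathrm{loc}}L^4_x$, and suppose that $T^*<\infty$. By Lemma \ref{apriori} with $\chi(x)=(1-|x|/L)_+$,
\[\int_{|x|\le L}|u(t)|^2\,dx\ge\int\chi|u_0|^2\,dx-\frac{2T^*\sqrt M}{L}\ge\frac M2\qquad(0\le t<T^*),\]
provided $L$ is large. By Cauchy--Schwarz, $\|u(t)\|_4^4\ge M^2/(4\pi L^2)$. Then \eqref{gap} gives $\|\nabla u(t)\|_2^2\le1-M^2/(2L^2)$ on $[0,T^*)$. Lemma \ref{local} therefore extends $u$ by a fixed amount of time from every $t<T^*$, a contradiction.
\end{proof}

\section{Perturbation Theory}
\subsection{The Cubic NLS with Forcing}
The next proposition takes the place of the mass-critical stability theory of \cite{TVZ}, of which it is a variant. The forcing need not be small, and no bound on the spacetime norm of $u$ is assumed.

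\begin{proposition}\label{forced}
Let $I$ be a compact interval, and let $u\in S(I)$ solve
\[iu_t+\Delta u=4\pi|u|^2u+e\]
with $e\in N(I)$ and $\|u\|_{L^\infty_tL^2_x}^2\le m$. Then
\[\|u\|_{L^4_{t,x}(I\times\R^2)}^4\lesssim_{q,m}1+\|e\|_{N(I)}^p.\]
\end{proposition}
\begin{proof}
Let $D=D(m)$ be as in Theorem \ref{dodson}. Suppose that $J=[a,b]\subseteq I$ satisfies
\begin{equation}\label{J}
\|u\|_{L^4_{t,x}(J\times\R^2)}=D+1.
\end{equation}
Let $v$ solve \eqref{cubic} with $v(a)=u(a)$. Then $\|v\|_{L^4_{t,x}}\le D$, and so $v\in S(J)$ by Lemma \ref{strichartz}. The difference $w=u-v$ vanishes at $t=a$ and solves
\[iw_t+\Delta w=G+e,\qquad|G|\lesssim(|u|^2+|v|^2)|w|.\]
By \eqref{Y} and \eqref{J}, the norm of $|u|^2+|v|^2$ in $Y(J)$ is bounded in terms of $q$ and $m$. The triangle inequality and Lemma \ref{linear} now give, for some $\Lambda=\Lambda(q,m)$,
\[1\le\|w\|_{L^4_{t,x}(J\times\R^2)}\le\Lambda\|e\|_{N(J)}.\]

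The interval $I$ contains $n=\lfloor(D+1)^{-4}\|u\|_{L^4_{t,x}(I\times\R^2)}^4\rfloor$ nonoverlapping intervals satisfying \eqref{J}. Summing the $p$th power of the last inequality over them yields $n\le\Lambda^p\|e\|_{N(I)}^p$.
\end{proof}

\subsection{Proof of the Spacetime Bound}
Let $H(u_0)\le A<1$ and $M(u_0)\le m$, and let $u$ be the solution from Theorem \ref{GWP}. Fix $q=q(A)\in(1,2)$ with $qA<1$, and let $I$ be any compact interval. Constants below depend only on $A$ and $m$.

By the conservation laws, $\|\nabla u(t)\|_2^2\le A$ and $\|u(t)\|_2^2\le m$ for all $t$. Hence $\|u(t)\|_8+\|u(t)\|_{2q}\lesssim1$. Also $u,\nabla u\in S(I)$, by Lemma \ref{local} and uniqueness.

\emph{Step 1: the error.} By \eqref{Rest}, the fact that $p>1$, and \eqref{morawetz},
\begin{equation}\label{error}
\|R(u)\|_{N(I)}^p\lesssim\int_I\|u(t)\|_8^{4p}\,dt\lesssim\int_I\|u(t)\|_8^4\,dt\lesssim H(u_0)^{1/2}\le1.
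\end{equation}

\emph{Step 2: the solution.} By \eqref{split}, Proposition \ref{forced} applies with $e=R(u)$. It gives $\|u\|_{L^4_{t,x}(I\times\R^2)}\lesssim1$.

\emph{Step 3: the gradient.} By \eqref{Vest}, \eqref{Y} and Step 2, we have $\|V(u)\|_{Y(I)}\lesssim1$. By \eqref{ptw} and \eqref{diff}, each of the functions $w=u,\partial_1u,\partial_2u$ satisfies $|iw_t+\Delta w|\lesssim V(u)|w|$. So Lemma \ref{linear} gives $\|w\|_{S(I)}\lesssim1$.

No constant depends on $I$. Therefore
\begin{equation}\label{global}
\|V(u)\|_{Y(\R)}+\|u\|_{S(\R)}+\|\nabla u\|_{S(\R)}\le C(A,m),
\end{equation}
and \eqref{bound} follows from \eqref{holder}.

\subsection{Scattering}
By \eqref{global} and \eqref{holder}, both $F(u)$ and $\nabla F(u)$ lie in $N(\R)$. Since $p<\infty$, Lemma \ref{strichartz} gives
\[\|e^{-it\Delta}u(t)-e^{-is\Delta}u(s)\|_{H^1_x}\lesssim\|F(u)\|_{N([s,t])}+\|\nabla F(u)\|_{N([s,t])}\longrightarrow0\]
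as $s<t$ both tend to $+\infty$, or both tend to $-\infty$. Thus $u$ scatters, and Theorem \ref{main} is proved.\qed

\begin{remark}\label{necessary}
Conversely, \eqref{bound} implies Dodson's bound. Let $v\in C(I;H^1_x)$ solve \eqref{cubic} on a compact interval $I\ni0$, with mass at most $m$. The rescaled solution $v_\lambda(t,x)=\lambda v(\lambda^2t,\lambda x)$ on $\lambda^{-2}I$ has the same mass and the same $L^4_{t,x}$ norm, while $H(v_\lambda(0))=O(\lambda^2)$ as $\lambda\to0$. Let $u_\lambda$ solve \eqref{PDE} with data $v_\lambda(0)$. By \eqref{bound}, \eqref{error} and Lemma \ref{linear}, $\|u_\lambda-v_\lambda\|_{S(\lambda^{-2}I)}\to0$. Hence $\|v\|_{L^4_{t,x}(I\times\R^2)}^4\le C(\frac12,m)$, a bound in terms of the mass alone.
\end{remark}

\appendix
\section{Verification of Lemma \ref{apriori}}\label{app}
This appendix contains only standard computations; the Morawetz identity is that of \cite{CGT,PV,GV}. Subscripts $k,l$ on $u$, $\rho$ and $a$ denote derivatives, and repeated indices are summed.

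\emph{Mass.} By Corollary \ref{compact}, $F(u)\in C(I;L^2_x)$, so $u\in C^1(I;H^{-1}_x)$. Pairing the equation with $\chi u$ gives \eqref{localmass}. The choice $\chi=1$ gives conservation of mass.

\emph{Energy.} Let $u^n=\varphi_n*u$, where $\varphi_n$ is a standard mollifier in $x$, and put $E^n=F(u^n)-\varphi_n*F(u)$. Then $-\Delta u^n+F(u^n)=i\partial_tu^n+E^n$, and so
\[\Bigl|\frac d{dt}H(u^n)\Bigr|=2|\re\langle E^n,\partial_tu^n\rangle|\le2\|\nabla E^n\|_{4/3}\|\nabla u\|_4+2\|E^n\|_2\|F(u)\|_2.\]
We have $u^n\to u$ in $C(I;H^1_x)$ and $\nabla u^n\to\nabla u$ in $L^4_{t,x}$. By Corollary \ref{compact}, $F(u^n)\to F(u)$ and $F'(u^n)\to F'(u)$ in $C(I;L^2_x)$. Hence $E^n\to0$ in $C(I;L^2_x)$ and $\nabla E^n\to0$ in $L^{4/3}_{t,x}$. Also $H(u^n(t))\to H(u(t))$, because the potential energy density has gradient $2F$. Integrating in time and letting $n\to\infty$ shows that $H(u)$ is constant.

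\emph{Morawetz estimate.} Put $\rho=|u|^2$, $j=\im(\bar u\nabla u)$, and $P=\int_0^\rho4\pi\sigma e^{4\pi\sigma}\,d\sigma\ge0$. In the sense of distributions,
\[\partial_t\rho=-2\partial_kj_k,\qquad\partial_tj_k=\tfrac12\Delta\rho_k-2\partial_l\re(\bar u_ku_l)-\partial_kP.\]
To justify the second identity, derive it for $u^n$ and its forcing term $G=\varphi_n*F(u)$, which contributes $2\re(\bar Gu^n_k)-\partial_k\re(\bar Gu^n)$. This tends to $-\partial_kP$ because $F(u)\in C(I;L^2_x)$. The densities $\rho$, $\nabla\rho$, $j$, $\bar u_ku_l$ and $P$ all lie in $C(I;L^1_x)$.

Let $a(x)=\sqrt{\varepsilon^2+|x|^2}$. This function is even and convex, and its derivatives of every positive order are bounded. Define
\[Q(t)=\iint a_k(x-y)j_k(x)\rho(y)\,dx\,dy,\qquad Z=u(y)\nabla u(x)-u(x)\nabla u(y).\]
Then $|Q|\le\|u\|_2^3\|\nabla u\|_2$. With the derivatives of $a$ evaluated at $x-y$, integration by parts gives
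\begin{align*}
Q'&=\iint a_{kl}\Bigl[2\re(\bar u_ku_l)(x)\rho(y)-2j_k(x)j_l(y)+\tfrac12\rho_k(x)\rho_l(y)\Bigr]+\iint\Delta a\,P(x)\rho(y)\\
&=\iint a_{kl}\bar Z_kZ_l+\iint\Delta a\,\nabla\rho(x)\cdot\nabla\rho(y)+\iint\Delta a\,P(x)\rho(y).
\end{align*}
For the second line, expand $\bar Z_kZ_l$ using $\bar uu_k=\frac12\rho_k+ij_k$ and the symmetry in $x$ and $y$. Then note that $\iint a_{kl}\rho_k(x)\rho_l(y)=\iint\Delta a\,\nabla\rho(x)\cdot\nabla\rho(y)$.

The first and last terms of the second line are nonnegative. Discard them, integrate over $I$, and let $\varepsilon\to0$. We have $0\le\Delta a\le2/|x|$ and $\Delta a\to1/|x|$. Since $\nabla\rho\in L^\infty_tL^{4/3}_x$, the Hardy--Littlewood--Sobolev inequality justifies dominated convergence, and we obtain
\[\int_I\iint\frac{\nabla\rho(x)\cdot\nabla\rho(y)}{|x-y|}\,dx\,dy\,dt\le2\|u\|_{L^\infty_tL^2_x}^3\|\nabla u\|_{L^\infty_tL^2_x}.\]
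The inner double integral is a positive multiple of $\|\rho\|_{\dot H^{1/2}}^2$. By Sobolev embedding it controls $\|\rho\|_4^2=\|u\|_8^4$. This proves \eqref{morawetz}.\qed

\end{document}
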